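\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\ga}{\mathrm{ga}}
\newcommand{\dJ}{\mathrm{dJ}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\bs}{\bar{s}}
\newcommand{\bt}{\bar{t}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
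\newcommand{\calH}{\mathcal{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}

\begin{document}

\title{Homotopy Exact Sequence for the Fundamental Groups of Rigid Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinite coverings of a rigid-analytic space, such as $p$-adic period maps, are classified by de Jong's fundamental group and by its enlargements due to Achinger, Lara and Youcis. Let $X\to S$ be a flat proper morphism of rigid spaces with connected, reduced geometric fibres of one pure dimension. We prove that
\[
\pi_1(X_{\bs})\to\pi_1(X)\to\pi_1(S)\to 1
\]
is nearly exact for the geometric arc group, for the group of pro-\'etale local systems and, over a good base, for de Jong's group. No assumption is made on the characteristic, on algebraicity or on ramification. The corresponding theorem for schemes rests on an infinite Stein factorization. We show that for rigid spaces this factorization need not exist, that the K\"unneth formula fails, and that the closure of the image of $\pi_1(X_{\bs})$ need not be normal. Our proof goes instead through a stability theorem for the compact components of the fibres.
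\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{dJ}, de Jong attached to a connected rigid-analytic space $X$ a topological group $\pi_1^{\dJ}(X)$. It classifies the maps $Y\to X$ which, locally on the Berkovich space of $X$, are disjoint unions of finite \'etale covers. Examples are the Tate uniformization of an elliptic curve, the space of lattices in a $\bbQ_p$-local system, and the Gross--Hopkins period map from the open unit disc to $\bbP^1_{\bbC_p}$. The last example shows how large these groups are: even the projective line is not simply connected.

Achinger, Lara and Youcis \cite{ALY1,ALY2} enlarged this class of coverings in two steps. The locally constant sheaves on the pro-\'etale site of $X$ give a group that we denote $\pi_1^{\proet}(X)$. The still larger category $\Cov_X$ of geometric coverings gives the geometric arc fundamental group $\pi_1^{\ga}(X)$, the rigid counterpart of the group defined for schemes by Bhatt and Scholze \cite{BS}. This article describes how these three groups behave in proper families.

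\subsection*{The results}
For schemes, the basic tool is Grothendieck's homotopy exact sequence \cite[Exp.~X]{SGA1}. Lara \cite{Lara} extended it to the Bhatt--Scholze group, over a Nagata base. His sequence is \emph{nearly exact}: the last map has dense image, and its kernel is the intersection of the open subgroups containing the image of the fibre. We prove the rigid-analytic theorem.

Call a morphism of rigid spaces a \emph{separable family} if it is flat and proper, and its geometric fibres are connected, reduced and of one pure dimension.

\begin{theorem*}[Thm.~\ref{thm:hes}]
Let $X\to S$ be a separable family over a connected rigid space, and let $\bs$ be any geometric point of $S$. Then
\[
\pi_1^*(X_{\bs})\to\pi_1^*(X)\to\pi_1^*(S)\to 1
\]
is nearly exact for $*=\ga$ and $*=\proet$. The same holds for $*=\dJ$ if $S$ is good (e.g.\ affinoid, partially proper, or an algebraic variety).
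\end{theorem*}

Thus a connected covering of $X$, of any degree, comes from $S$ as soon as it has a section over one fibre. More generally, one compact component in one fibre controls all the others.

\begin{theorem*}[Thm.~\ref{thm:stein}]
Let $X\to S$ be as above and let $Y\in\Cov_X$ be connected. Suppose that one connected component of one geometric fibre of $Y\to S$ is quasi-compact. Then all components of all geometric fibres are proper, and $Y\to S$ factors as a proper morphism with connected geometric fibres followed by a geometric covering of $S$.
\end{theorem*}

We give three applications.
\begin{itemize}
\item A $\bbQ_p$-local system which has a $\bbZ_p$-lattice on one fibre has one on every fibre (Cor.~\ref{cor:lattice}).
\item For smooth proper families with a section, there are homotopy sequences for the topological and for the tempered fundamental group (Cor.~\ref{cor:tempered}).
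\item A connected geometric covering of a smooth projective variety of dimension at least two is trivial if it has a section over a smooth hyperplane section (Cor.~\ref{cor:lefschetz}).
\end{itemize}

The proofs of Grothendieck and of Lara both start by constructing a Stein factorization $Y\to T\to S$ of an \emph{arbitrary} connected covering $Y$ of $X$, with $T$ a covering of $S$. This route is closed for rigid spaces.

\begin{theorem*}[Thm.~\ref{thm:failure}]
Consider the projection $X=\bbP^1\times\bbA^1\to\bbA^1$ over $\bbC_p$. There is a connected de Jong covering of $X$ with no Stein factorization. For each of the three groups, the closure of the image of $\pi_1^*(X_0)$ in $\pi_1^*(X)$ is not normal, and the K\"unneth map
\[
\pi_1^*(X)\to\pi_1^*(\bbP^1)\times\pi_1^*(\bbA^1)
\]
is not injective.
\end{theorem*}

In particular, near exactness cannot be improved to exactness up to closure.

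Our method is to show that the union of the fibre components of $Y$ having degree one is open and closed in $Y$. This is the pattern of Reeb's global stability theorem for foliations \cite{Reeb}. Openness comes from the compactness of the fibres of $X$. For closedness we prove a general statement (Thm.~\ref{thm:open}): for a flat, partially proper morphism with reduced fibres of one pure dimension, the condition that two sections lie in the same component of a fibre is open \emph{in the Berkovich topology}. To prove it, we take two nested quasi-compact pieces of the total space and pass to a formal model with reduced fibres. On the special fibre, the smaller piece has proper closure, which makes the condition closed. The larger piece is flat with reduced fibres, which makes it open.

The closest earlier results that we know are the following. For a base consisting of one point, see \cite[\S2]{dJ}. Lepage \cite{Lepage} proved a K\"unneth formula for Andr\'e's tempered group. The scheme-theoretic model for Thm.~\ref{thm:open} is \cite[IV, 15.6.5]{EGA}. The use of the reduced fibre theorem \cite{BLR} to study connected components is also not new: Abbes and Saito \cite{AS}, Poineau \cite{Poineau} and Ducros \cite{DucRed} study in this way the components of \emph{quasi-compact} families. We do not address the finite generation of the \'etale fundamental group of a proper rigid space, a question recorded in \cite{AHLS}.

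\subsection{Conventions and notations}
\begin{itemize}
\item $K$ is a complete, non-trivially valued non-archimedean field with residue field $k$. A rigid space is an adic space locally of finite type over $K$, or over an extension of $K$. Varieties are identified with their analytifications. Connected spaces are non-empty.
\item We write $x^{\mx}$ for the rank one generization of a point $x$. An open subset is \emph{overconvergent} if it is stable under specialization.
\item A rigid space is \emph{taut} if it is quasi-separated and its quasi-compact opens have quasi-compact closures. Affinoids are taut, and so is any space partially proper over a taut one. The Berkovich space $[X]$ of a taut space is the set of its rank one points. It is locally compact and Hausdorff, and its opens correspond to the overconvergent opens of $X$. A taut space is \emph{good} if the closure of each rank one point lies in an affinoid open.
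\item A geometric point is a map $\Spa(C,C^\circ)\to S$ with $C$ complete and algebraically closed. For $s$ of rank one, $Y_s$ denotes the fibre, a rigid space over the completed residue field $\calH(s)$.
\item A connected rigid space with a rational point stays connected over every complete extension of the ground field (see \cite[\S7]{DucExc}). We use this without comment.
\end{itemize}

\section{Overview of the results in \cite{dJ}, \cite{ALY1} and \cite{ALY2}}

\subsection*{Coverings and fundamental groups}

\begin{defn}
An \'etale and partially proper morphism $Y\to X$ is a \emph{geometric covering} if the following holds for every complete extension $L/K$ and every map $D\to X_L$ from a smooth separated curve: given an embedding $[0,1]\to[D]$, any lift of $[0,1)$ to $[Y_D]$ extends uniquely to a lift of $[0,1]$.

A morphism $Y\to X$ is a \emph{de Jong covering} (resp.\ a \emph{pro-\'etale local system}) if it becomes a disjoint union of finite \'etale covers over the members of an overconvergent open cover (resp.\ of an \'etale cover) of $X$.
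\end{defn}

The second name is justified by \cite[Thm.~3]{ALY2}. We put $\Cov^{\ga}_X=\Cov_X$. We let $\Cov_X^{\proet}$ (resp.\ $\Cov_X^{\dJ}$) be the category of disjoint unions of pro-\'etale local systems (resp.\ of de Jong coverings). Arcs will not appear again; we only need the following properties.

\begin{fact}[{\cite[\S5]{ALY1}, \cite[\S3]{ALY2}, \cite[\S2]{dJ}}]\label{fact:galois}
\
\begin{enumerate}
\item One has $\Cov_X^{\dJ}\subset\Cov_X^{\proet}\subset\Cov_X$. These classes are stable under pullback, ground field extension, fibre products and passage to connected components.
\item Being a geometric covering is \'etale local on the target. Being a de Jong covering can be checked after pullback to finite \'etale covers of the members of an overconvergent open cover.
\item Let $X$ be connected and $*\in\{\ga,\proet,\dJ\}$. The fibre at a geometric point $\bx$ identifies $\Cov_X^*$ with the category of discrete sets with a continuous action of a Noohi group $\pi_1^*(X,\bx)$. Connected coverings correspond to transitive actions. The fibre functors at any two geometric points are isomorphic.
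\end{enumerate}
\end{fact}

In particular, a map between geometric coverings of a connected space is an isomorphism once it is bijective on one geometric fibre.

The Noohi completion $G^{\mathrm{Noohi}}$ of a topological group $G$ is the automorphism group of the forgetful functor on discrete $G$-sets. The group $G$ is Noohi if $G=G^{\mathrm{Noohi}}$. Such a group is Hausdorff, and its open subgroups form a basis of neighbourhoods of $1$.

\begin{defn}[\cite{Lara}]
The \emph{thick closure} of a subgroup $H\subset G$ is the intersection of the open subgroups containing $H$. A sequence $G''\to G'\to G\to1$ is \emph{nearly exact} if $G'\to G$ has dense image and its kernel is the thick closure of the image of $G''$.
\end{defn}

\subsection*{Recollection of some facts from rigid geometry}

\begin{fact}\label{fact:local}
\
\begin{enumerate}
\item (\cite[\S8.3]{Huber}, \cite[\S\S3.3--3.4]{Ber93}) Let $Y\to X$ be \'etale and partially proper, with $X$ taut, and let $y\in[Y]$ have image $x$. Then $y$ has arbitrarily small overconvergent neighbourhoods which are finite \'etale over overconvergent neighbourhoods of $x$. If $\calH(y)=\calH(x)$, the degree can be taken to be one.
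\item (\cite[Ch.~5 and 10]{DucFam}) The smooth locus of a morphism is Zariski open. A flat morphism is smooth wherever its geometric fibres are. If $Y\to S$ is smooth and partially proper and $S$ is good, then each point of $[Y]$ has an overconvergent neighbourhood which is \'etale and partially proper over some $\bbA^d_S$.
\end{enumerate}
\end{fact}

For an admissible formal scheme $\fV$ with generic fibre $V$, we write $\fV_k$ for the special fibre. The specialization map $\spe\colon V\to\fV_k$ is continuous and surjective. We use Raynaud's theory of formal models \cite{BL1} freely.

\begin{fact}[{Reduced fibre theorem, \cite[Thm.~5.2]{BL2}, \cite[Thm.~2.1]{BLR}}]\label{fact:rft}
Let $\fW\to\fS$ be a morphism of quasi-compact admissible formal schemes. Assume that its generic fibre $W\to S$ is flat, with reduced geometric fibres of pure dimension $d$. Then there are morphisms of quasi-compact admissible formal schemes $\fS'\to\fS$ and $\fW'\to\fS'$, and an $\fS$-morphism $\fW'\to\fW$, such that:
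\begin{itemize}
\item on generic fibres, $S'\to S$ is \'etale and surjective, and $W'=W\times_SS'$;
\item $\fW'\to\fS'$ is flat, and $\fW'_k\to\fS'_k$ has geometrically reduced fibres.
\end{itemize}
\end{fact}

This is the only place where the dimension of the fibres matters. We will also use that an admissible $C^\circ$-algebra with reduced special fibre is the full ring of power-bounded elements of its generic fibre (\cite[\S1]{BLR}). In particular, it contains all the idempotents.

\section{Homotopy exact sequence for rigid spaces}

\subsection{Statement of the main result, Stein factorization and some applications}

In this subsection $f\colon X\to S$ is a separable family, $S$ is connected and $*\in\{\ga,\proet,\dJ\}$. If $*=\dJ$, we assume that $S$ is good.

\begin{theorem}\label{thm:hes}
Let $\bs$ be a geometric point of $S$ and $\bx$ a rational point of $X_{\bs}$. Then
\[
\pi_1^*(X_{\bs},\bx)\to\pi_1^*(X,\bx)\xrightarrow{\ f_*\ }\pi_1^*(S,\bs)\to1
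\]
is nearly exact, and $f_*$ identifies $\pi_1^*(S,\bs)$ with $\big(\pi_1^*(X,\bx)/\ker f_*\big)^{\mathrm{Noohi}}$.
\end{theorem}

We deduce it from the following statement, whose proof occupies \S\ref{ss:prelim} and \S\ref{ss:proof}.

\begin{theorem}\label{thm:descent}
Let $Y\in\Cov^*_X$ be connected. If $Y_{\bs}\to X_{\bs}$ has a section for one geometric point $\bs$, then $Y\simeq f^*T$ for some $T\in\Cov_S^*$.
\end{theorem}

\begin{lemma}\label{lem:conn}
Let $h\colon Z'\to Z$ be proper with connected geometric fibres. If $Z$ is connected, so is $Z'$. The functor $h^*\colon\Cov_Z\to\Cov_{Z'}$ preserves connected objects and is fully faithful.
\end{lemma}

\begin{proof}
Let $Z'=A\sqcup B$ with $A$ and $B$ open. The sets $h(A)$ and $h(B)$ are closed. Their union contains all rank one points, so it is $Z$. If both contained a point $z$, both would contain $z^{\mx}$, and the geometric fibre over $z^{\mx}$ would be disconnected. So they are disjoint, which proves the first claim.

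Applying this to base changes of $h$, we see that $h^*$ preserves connected objects. Hence, over each component of $Z$, the map of fundamental groups has dense image. This gives full faithfulness.
\end{proof}

\begin{proposition}\label{prop:formal}
Theorem~\ref{thm:descent} implies Theorem~\ref{thm:hes}.
\end{proposition}

\begin{proof}
Write $G=\pi_1^*(X,\bx)$ and $Q=\pi_1^*(S,\bs)$. Let $N=\ker f_*$, and let $H\subset G$ be the image of $\pi_1^*(X_{\bs},\bx)$. By Lm.~\ref{lem:conn}, $f_*$ has dense image. Coverings pulled back from $S$ split over $X_{\bs}$, so $H\subset N$.

Let $U\subset G$ be an open subgroup containing $H$. The $G$-set $G/U$ is transitive and has an $H$-fixed point. By Thm.~\ref{thm:descent} it comes from a $Q$-set, so $U=f_*^{-1}(U')$ for an open subgroup $U'\subset Q$. Conversely, every such preimage is open and contains $H$. The intersection of these preimages is $N$, so $N$ is the thick closure of $H$.

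We have also shown that every transitive $G/N$-set comes from a $Q$-set. Hence discrete $Q$-sets and discrete $G/N$-sets form equivalent categories. This is the last assertion.
\end{proof}

We keep the notation $H\subset N\subset G$.

\begin{defn}
A \emph{Stein factorization} of $Y\in\Cov_X$ is an $S$-morphism $Y\to T$ with connected geometric fibres, where $T\in\Cov_S$.
\end{defn}

\begin{theorem}\label{thm:stein}
Let $Y\in\Cov_X$ be connected. Assume one of the following.
\begin{enumerate}
\item[(a)] Some geometric fibre of $Y\to S$ has a quasi-compact connected component.
\item[(b)] The action of $\pi_1^{\ga}(X,\bx)$ on the fibre of $Y$ has open kernel.
\end{enumerate}
Then $Y$ has a Stein factorization $Y\to T$, unique up to unique isomorphism. In case \textup{(a)}, the map $Y\to X\times_ST$ is finite \'etale. In particular $Y\to T$ is then proper, and so is every component of every geometric fibre of $Y\to S$.
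\end{theorem}

\begin{proof}
Take $*=\ga$ and let $F$ be the fibre of $Y$ at $\bx$. By Thm.~\ref{thm:hes}, the set $N\backslash F$ corresponds to some $T\in\Cov_S$. The map $q\colon Y\to f^*T$ is universal among maps from $Y$ to coverings pulled back from $S$. So it does not depend on the base point.

The connected components of $Y_{\bs}$ correspond to the $H$-orbits in $F$. Thus $Y\to T$ is a Stein factorization if and only if, at every base point, the $H$-orbits and the $N$-orbits agree. In that case any other Stein factorization $Y\to T'$ factors through a unique map $T\to T'$, which is bijective on fibres. This gives uniqueness.

By Thm.~\ref{thm:hes}, an $H$-orbit whose setwise stabilizer in $G$ is open is an $N$-orbit. In case (b) all these stabilizers are open, at every base point, and we are done.

In case (a), first choose $\bs$ such that $Y_{\bs}$ has a quasi-compact component. It gives a finite $H$-orbit, say with $n$ elements. Its stabilizer is open, so it is an $N$-orbit. Since $N$ is normal and $G$ is transitive on $F$, all $N$-orbits have $n$ elements. By Fact~\ref{fact:galois}(3), every geometric fibre of $q$ then has $n$ elements. Therefore, at every base point, all $H$-orbits are finite, hence are $N$-orbits.

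It remains to see that the \'etale and partially proper map $q$ is finite. We may work over an affinoid open of the target. Let $z$ be a rank one point of it. By Fact~\ref{fact:local}(1), the finitely many rank one points over $z$ have disjoint overconvergent neighbourhoods which are finite \'etale over one connected overconvergent neighbourhood $O$ of $z$. Their union has degree $n$ over $O$, so it is all of $q^{-1}(O)$.
\end{proof}

\begin{corollary}\label{cor:lattice}
Let $\ell$ be any prime and let $\mathbb L$ be a $\bbQ_\ell$-local system on $X$, in the sense of \cite[\S4]{dJ}. If $\mathbb L$ has a $\bbZ_\ell$-lattice on one geometric fibre of $f$, then it has one on $X\times_ST$ for some connected $T\in\Cov_S$. In particular it has one on every geometric fibre.
\end{corollary}

\begin{proof}
The lattices in $\mathbb L$ are represented by a de Jong covering of $X$ (\cite[\S4]{dJ}). A lattice on $X_{\bs}$ is a section of it over $X_{\bs}$. Apply Thm.~\ref{thm:descent}, with $*=\ga$, to the component containing this section.
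\end{proof}

The Berkovich space of a smooth variety is locally contractible \cite{Ber99}, so its topological coverings are classified by a discrete group $\pi_1^{\mathrm{top}}$. The quotients of topological coverings of finite \'etale covers are the tempered coverings. They are de Jong coverings, classified by a prodiscrete group $\pi_1^{\mathrm{temp}}$ (see \cite[Ch.~III]{Andre} and \cite{Lepage}).

\begin{corollary}\label{cor:tempered}
Let $f\colon X\to S$ be a smooth proper morphism of smooth connected $K$-varieties, with connected geometric fibres and with a section $e$. For every geometric point $\bs$ of the rigid space $S$, the sequence
\[
\pi_1^{\mathrm{top}}(X_{\bs})\to\pi_1^{\mathrm{top}}(X)\to\pi_1^{\mathrm{top}}(S)\to1
\]
is exact. Moreover, $\pi_1^{\mathrm{temp}}(X)\to\pi_1^{\mathrm{temp}}(S)$ is surjective, and its kernel is the closure of the image of $\pi_1^{\mathrm{temp}}(X_{\bs})$.
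\end{corollary}

\begin{proof}
If $Y\simeq f^*T$ is topological (resp.\ tempered), then so is $T\simeq e^*Y$. So Thm.~\ref{thm:descent} holds for these two classes, and the proof of Prop.~\ref{prop:formal} gives near exactness. In a prodiscrete group, the thick closure of a subgroup is its closure. Surjectivity comes from the section.
\end{proof}

For example, if one space $[X_{\bs}]$ is simply connected, then $\pi_1^{\mathrm{top}}(X)\simeq\pi_1^{\mathrm{top}}(S)$, whatever the reduction of the other fibres.

\subsection{Preliminary results on connected components of fibres}\label{ss:prelim}

Nothing in this subsection or the next depends on Thm.~\ref{thm:hes}. The following theorem is the main step.

\begin{theorem}\label{thm:open}
Let $g\colon Y\to S$ be a flat, partially proper morphism of rigid spaces, with reduced geometric fibres of pure dimension $d$. Let $a,b\colon S\to Y$ be sections. Let $\Omega$ be the set of $s\in S$ such that $a(\bs)$ and $b(\bs)$ lie in the same connected component of $Y_{\bs}$, where $\bs$ is a geometric point over $s^{\mx}$. Then $\Omega$ is an overconvergent open subset of $S$.
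\end{theorem}

\begin{proof}
The set $\Omega$ is stable under specialization by definition, and its formation commutes with base change. Fix $s\in\Omega$, of any rank, and a geometric point $\bs$ over $s^{\mx}$. It is enough to find an open neighbourhood of $s$ whose rank one points lie in $\Omega$. We may assume that $S$ is affinoid. Then $Y$ is taut and separated.

\emph{Step 1: choice of a model.} Join $a(\bs)$ to $b(\bs)$ by a finite chain of connected affinoid opens of $Y_{\bs}$. Let $V\subset Y$ be a quasi-compact open containing the image of this chain, as well as $a(S)$ and $b(S)$. By tautness there is a quasi-compact open $W\subset Y$ containing the closure of $V$.

Choose a formal model $\fW\to\fS$ of $W\to S$ in which $V$ is the generic fibre of an open formal subscheme $\fV\subset\fW$. \'Etale maps are open, so we may replace $S$ by an \'etale cover and $s$ by a preimage. By Fact~\ref{fact:rft}, we may therefore assume that $\fW\to\fS$ is flat and that $\fW_k\to\fS_k$ has geometrically reduced fibres. These properties survive base change. After an admissible blow-up of $\fS$, the sections $a$ and $b$ extend to sections of $\fV\to\fS$. Finally, we shrink $\fS$ to an affine neighbourhood $\Spf(A)$ of $\spe(s)$.

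Throughout, $W$ still contains the closure of $V$ in $Y$. The morphism $\fW\to\fS$ is separated, because its generic fibre is (\cite[Prop.~4.7]{BL1}).

\emph{Step 2: the schematic closure $Z$ of $\fV_k$ in $\fW_k$ is proper over $\fS_k$.} It is separated and of finite type. So it suffices to check the valuative criterion at the generic points of $Z$ (\cite[II, 7.3.10]{EGA}). Let $\eta\in\fV_k$ be such a point, and let $R$ be a valuation ring of $\kappa(\eta)$ containing the image of $A$. We have to show that $R$ has a centre on $\fW_k$.

Choose $v\in V$ with $\spe(v)=\eta$. As $\eta$ is a generic point, we may replace $v$ by $v^{\mx}$. Put $L=\calH(v)$. Its residue field $\widetilde L$ contains $\kappa(\eta)$. Extend $R$ to a valuation ring $\widetilde R$ of $\widetilde L$, and let $L^+\subset L^\circ$ be the preimage of $\widetilde R$.

The image of $A$ lies in $L^+$, so the map $\Spa(L,L^\circ)\to S$ extends to $\Spa(L,L^+)$. As $g$ is partially proper, $v$ extends to a map $\Spa(L,L^+)\to Y$. Its image lies in the closure of $v$, hence in $W$. Let $\Spf(B)\subset\fW$ be an affine open containing the specialization of the image of the closed point. Then $\eta\in\Spf(B)$, and $B$ maps into $L^+$. So the image of $B$ in $\kappa(\eta)$ lies in $\widetilde R\cap\kappa(\eta)=R$, as required.

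\emph{Step 3: from $s^{\mx}$ to $s$.} Put $u=\spe(s^{\mx})$ and $u_0=\spe(s)$, so that $u_0$ is a specialization of $u$. The continuous map $V_{\bs}\to\fV_k$ takes values in the fibre over $u$. By the choice of $V$, it follows that $a(u)$ and $b(u)$ lie in the same connected component of $Z_u$.

Let $Z\to Z_1\to\fS_k$ be the Stein factorization of the proper morphism of Step 2. The sections of the finite morphism $Z_1\to\fS_k$ induced by $a$ and $b$ agree at $u$. Their equalizer is closed, so they agree at $u_0$. The fibres of $Z\to Z_1$ are connected. Hence $a(u_0)$ and $b(u_0)$ lie in the same component of $Z_{u_0}$, and a fortiori of $(\fW_k)_{u_0}$.

\emph{Step 4: from $s$ to a neighbourhood.} The morphism $\fW_k\to\fS_k$ is flat and of finite type, with geometrically reduced fibres. By \cite[IV, 15.6.5]{EGA}, the union of the connected components of its fibres which meet the section $a$ is open. Its preimage $O\subset\fS_k$ under $b$ is therefore open, and it contains $u_0$ by Step 3. So $\spe^{-1}(O)$ is an open neighbourhood of $s$.

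Let $\bt\colon\Spa(C,C^\circ)\to\spe^{-1}(O)$ be a geometric point. Then $\fW\times_{\fS}\Spf(C^\circ)$ is an admissible model of $W_{\bt}$ with reduced special fibre. So every idempotent function on $W_{\bt}$ extends to this model. By the definition of $O$, the sections $a$ and $b$ meet the same component of its special fibre. Thus every idempotent takes the same value at $a(\bt)$ and at $b(\bt)$. These two points therefore lie in the same component of $W_{\bt}$, and hence of $Y_{\bt}$.
\end{proof}

We also need two standard lemmas on sections.

\begin{lemma}\label{lem:spread}
Let $f\colon X\to S$ be proper with $S$ affinoid, let $p\colon Y\to X$ be \'etale and partially proper, and let $s\in[S]$. Every section $\sigma_s$ of $Y_s\to X_s$ extends to a section of $p$ over $f^{-1}(U)$, for some overconvergent neighbourhood $U$ of $s$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:local}(1), $p$ is a local isomorphism on an open neighbourhood $O\subset[Y]$ of the compact set $\Sigma=\sigma_s([X_s])$. The set of pairs of distinct points of $O$ with the same image is closed in $O\times O$, and it misses $\Sigma\times\Sigma$. By compactness we can shrink $O$ so that this set is empty. Then $p$ maps $O$ isomorphically onto an open neighbourhood of $[X_s]$. Since $[X]$ is compact, this neighbourhood contains the preimage of a neighbourhood of $s$.
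\end{proof}

\begin{lemma}\label{lem:multisection}
Let $Y\to S$ be smooth and partially proper, with $S$ good. Let $s\in[S]$ and let $O\subset[Y_s]$ be a non-empty open. Then there are a connected overconvergent neighbourhood $U$ of $s$, a finite \'etale Galois cover $S'\to U$, and an $S$-morphism $S'\to Y$ whose image meets $O$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:local}, after shrinking $Y$ around a point of $O$ we may assume that $[Y_s]\subset O$, and that $Y$ is finite \'etale and surjective over an overconvergent open $P\subset\bbA^d_S$.

The local ring of the Berkovich space $S$ at $s$ is henselian, and its residue field $\kappa$ is dense in $\calH(s)$ (\cite[\S2.1]{Ber93}). The points with coordinates separable algebraic over $\kappa$ are dense in $\bbA^d_{\calH(s)}$, so $P_s$ contains one. It spreads to a map $S''\to P$, where $S''$ is a finite \'etale cover of a connected overconvergent neighbourhood $U$ of $s$. Take for $S'$ a Galois cover of $U$ mapping to $S''\times_PY$.
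\end{proof}

\subsection{Proof of Theorem~\ref{thm:descent}}\label{ss:proof}

We begin with the stability statement.

\begin{proposition}\label{prop:stability}
Let $f\colon X\to S$ be a separable family with $S$ connected, and let $p\colon Y\to X$ be a geometric covering. Let $y\colon S\to Y$ be a section of $f\circ p$, and put $e=p\circ y$. Suppose that for one geometric point $\bs$ the following holds:
\begin{equation}\tag{$\dagger$}
\text{the component of $Y_{\bs}$ through $y(\bs)$ maps isomorphically onto $X_{\bs}$.}
\end{equation}
Then $p$ has a unique section $\sigma$ with $\sigma\circ e=y$.
\end{proposition}

\begin{proof}
Two sections of the separated \'etale map $p$ agree on an open and closed subset of $X$. If this subset contains $e(S)$, it is all of $X$, by Lm.~\ref{lem:conn}. This proves uniqueness, over $S$ and over its open subsets.

By Fact~\ref{fact:galois}(3), condition $(\dagger)$ says that $y(\bs)$ is the only point over $e(\bs)$ in its component of $Y_{\bs}$. It depends only on the image of $\bs$ in $S$. Let $S_0$ be the set of $s\in S$ such that $(\dagger)$ holds over $s^{\mx}$. It is non-empty by assumption.

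\textbf{Claim 1}: \emph{$S_0$ is open, and $\sigma$ exists locally over $S_0$.}

We may assume that $S$ is affinoid. Let $s\in S_0$ be of rank one. The component of $Y_s$ through the rational point $y(s)$ is geometrically connected. By $(\dagger)$ it has degree one over $X_s$, so it is the image of a section. By Lm.~\ref{lem:spread}, this section extends to a section $\sigma$ over $f^{-1}(U)$, where $U$ is a connected overconvergent neighbourhood of $s$.

The sections $\sigma\circ e$ and $y$ of $e^*Y$ over $U$ agree at $s$, hence on $U$. For a geometric point $\bt$ of $U$, the subset $\sigma(X_{\bt})\subset Y_{\bt}$ is open, closed and connected, and it contains $y(\bt)$. Thus $U\subset S_0$. As $U$ contains all specializations of $s$, the claim follows.

\textbf{Claim 2}: \emph{$S_0$ is closed.}

Let $E$ be the complement of the open and closed subset $y(S)$ in $e^*Y$. It is \'etale and partially proper over $S$. The morphism $Y\times_SE\to E$ satisfies the assumptions of Thm.~\ref{thm:open}. It has two sections: one is induced by $y$, the other by the map $E\to Y$. Let $\Omega\subset E$ be the overconvergent open which that theorem attaches to them.

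Condition $(\dagger)$ fails at a geometric point exactly when this point lifts to $\Omega$. The image of $\Omega$ in $S$ is open, since $E\to S$ is \'etale. It is stable under specialization, since $E\to S$ is partially proper. So this image equals $S\setminus S_0$, which proves the claim.

As $S$ is connected, we get $S_0=S$. The local sections of Claim 1 glue by uniqueness.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $f\colon X\to S$ be proper with connected geometric fibres, each of which meets the smooth locus of $f$. Let $Y\in\Cov^*_X$ be connected, with $S$ good if $*=\dJ$. Suppose that for every \'etale $S'\to S$ and every $S$-morphism $e\colon S'\to X$, the covering $Y_{S'}$ of $X_{S'}$ is isomorphic to the pullback of $e^*Y$. Then $Y\simeq f^*T$ with $T\in\Cov^*_S$.
\end{lemma}

\begin{proof}
We first look for $T$ in $\Cov_S$. By Lm.~\ref{lem:conn}, pullback along any base change of $f$ is fully faithful. So local solutions glue, and we may assume that $S$ is affinoid.

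Let $s\in[S]$. Apply Lm.~\ref{lem:multisection} to the smooth locus of $f$, which is Zariski open in $X$ and hence partially proper over $S$. We get an overconvergent neighbourhood $U$ of $s$, a finite \'etale Galois cover $S'\to U$ with group $\Gamma$, and a map $e\colon S'\to X$. Put $T'=e^*Y$. By full faithfulness, the action of $\Gamma$ on $Y_{S'}\simeq X\times_ST'$ comes from an action on $T'$ lifting the one on $S'$.

The map $T'\to U$ is \'etale and partially proper. Let $t\in[T']$. By Fact~\ref{fact:local}(1), there is a connected overconvergent open $U_1\subset U$ such that $t$ lies in a component of $T'_{U_1}$ which is finite \'etale over $U_1$. The union of the $\Gamma$-translates of this component is again finite \'etale over $U_1$, so its quotient by $\Gamma$ exists. These quotients glue to a rigid space $T=T'/\Gamma$ over $U$ with $T\times_US'=T'$.

By Fact~\ref{fact:galois}(2), $T$ is a geometric covering of $U$. The equivariant isomorphism $Y_{S'}\simeq X\times_ST'$ descends to $Y_U\simeq X\times_ST$. The opens $U$ cover $S$, so we have constructed $T$.

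If $Y$ is a pro-\'etale local system, then so is each $T'=e^*Y$, and hence so is $T$. If $Y$ is a de Jong covering and $S$ is good, then Lm.~\ref{lem:multisection} applies over the whole of $S$, so the opens $U$ can be taken overconvergent in $S$. Each $T'$ is a de Jong covering, and we conclude by Fact~\ref{fact:galois}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
We use $Y$ itself as a base. The projection $X\times_SY\to Y$ is a separable family over a connected space. The map $p\times\mathrm{id}\colon Y\times_SY\to X\times_SY$ is a geometric covering, where $p\colon Y\to X$ is the structure map. The diagonal is a section of $Y\times_SY\to Y$.

Condition $(\dagger)$ holds at any rational point of $Y_{\bs}$ which lies on the given section, viewed as a geometric point of $Y$. So Prop.~\ref{prop:stability} gives an $X$-morphism
\[
\sigma\colon X\times_SY\to Y\qquad\text{with}\qquad\sigma\circ(p,\mathrm{id})=\mathrm{id}_Y .
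\]

Let $S'\to S$ be \'etale and let $e\colon S'\to X$ be an $S$-morphism. Then $\sigma$ induces a map $X\times_Se^*Y\to Y_{S'}$ of geometric coverings of $X_{S'}$. It is the identity over the section of $X_{S'}\to S'$ defined by $e$. By Lm.~\ref{lem:conn}, this section meets every connected component of $X_{S'}$. Hence the map is an isomorphism.

The geometric fibres of $f$ are reduced, so they have smooth points. By flatness, $f$ is smooth at these points. Now Lm.~\ref{lem:glue} finishes the proof.
\end{proof}

\subsubsection*{The case of normal spaces}
For normal spaces one can allow non-reduced fibres, as in Nori's lemma for complex varieties \cite[Lm.~1.5]{Nori}.

\begin{proposition}\label{prop:normal}
Let $f\colon X\to S$ be a proper morphism of connected normal rigid spaces. Assume that the geometric fibres are connected and meet the smooth locus of $f$, and that $f$ is a separable family over a dense Zariski open $S^\circ\subset S$. Then Thms.~\ref{thm:hes} and~\ref{thm:descent} hold for the geometric points $\bs$ of $S^\circ$.
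\end{proposition}

\begin{proof}
A connected normal rigid space is irreducible, and its non-empty Zariski opens are connected (see \cite[\S2]{Conrad}). So, on a normal space, restriction of geometric coverings to a dense Zariski open preserves connected objects. It is therefore fully faithful.

Let $Y$ be as in Thm.~\ref{thm:descent}. Its restriction to $f^{-1}(S^\circ)$ is connected, hence pulled back from $S^\circ$. For $S'$ and $e$ as in Lm.~\ref{lem:glue}, the coverings $Y_{S'}$ and $X\times_Se^*Y$ are thus isomorphic over a dense Zariski open of the normal space $X_{S'}$. So they are isomorphic, and Lm.~\ref{lem:glue} applies. The proof of Prop.~\ref{prop:formal} needs no change.
\end{proof}

\begin{corollary}\label{cor:lefschetz}
Let $K$ be algebraically closed. Let $Z$ be a smooth connected projective variety of dimension at least two, and let $D\subset Z$ be a smooth hyperplane section. A connected geometric covering of $Z$ with a section over $D$ is trivial. Equivalently, the thick closure of the image of $\pi_1^{\ga}(D)$ is all of $\pi_1^{\ga}(Z)$.
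\end{corollary}

\begin{proof}
Choose a hyperplane transversal to $D$. It spans with $D$ a pencil with smooth base locus. Let $X$ be the blow-up of $Z$ along this locus, and $f\colon X\to\bbP^1$ the resulting map. A point of the base locus gives a section $e$ of $f$ which is contracted in $Z$. The map $f$ has connected geometric fibres, and it is smooth along $e$ and along the fibre $D$.

Let $Y$ be the given covering. By Lm.~\ref{lem:conn}, $Y_X$ is connected. By Prop.~\ref{prop:normal}, $Y_X\simeq f^*T$. The covering $T\simeq e^*Y_X$ is both connected and completely split. So $Y$ has degree one.
\end{proof}

\subsection{A remark on the Stein factorization of an arbitrary covering}

We now show that the assumptions in Thm.~\ref{thm:stein} cannot be dropped. Let $K=\bbC_p$, and let $\pi\colon M\to\bbP^1$ be a connected de Jong covering which is not an isomorphism. The period map of Gross and Hopkins \cite{GH} is one, by \cite[\S7]{dJ}.

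\begin{theorem}\label{thm:failure}
Let $f\colon X=\bbP^1\times\bbA^1\to S=\bbA^1$ be the projection. Let $\bs=0$, $\bx=(\infty,0)$ and $*\in\{\ga,\proet,\dJ\}$.
\begin{enumerate}
\item There is a connected de Jong covering of $X$ with no Stein factorization.
\item The closure of the image of $\pi_1^*(X_0)$ in $\pi_1^*(X)$ is not normal.
\item The map $\pi_1^*(X)\to\pi_1^*(\bbP^1)\times\pi_1^*(\bbA^1)$ is not injective.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $\alpha,\beta\colon X\to\bbP^1$ by $\alpha(z,s)=z$ and $\beta(z,s)=z+s$. They agree on $X_0$, and both send $\{\infty\}\times S$ to $\infty$. Fix $m\in M(K)$ over $\infty$. The pair $(m,m)$ defines a section $y$ of $\alpha^*M\times_X\beta^*M$ over $\{\infty\}\times S$. Let $Y$ be the connected component containing it.

\textbf{Claim}: \emph{the fibre $Y_0$ is disconnected.}

It is a union of components of $M\times_{\bbP^1}M$, and one of them is the diagonal. Suppose that $Y_0$ is the diagonal. Then $Y\to\alpha^*M$ is bijective over $\bx$, hence an isomorphism. Composing its inverse with $Y\to\beta^*M$, we get a morphism
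\[
\varphi\colon M\times\bbA^1\to M\qquad\text{with}\qquad\pi(\varphi(w,s))=\pi(w)+s .
\]
Choose $w\in M(K)$ over $0$. Then $s\mapsto\varphi(w,s)$ is a section of $\pi$ over $\bbA^1$. But $\pi^{-1}(\bbA^1)$ is connected, being a non-empty Zariski open in a connected smooth curve. So $\pi$ has degree one. This contradiction proves the claim.

Let $Y\to T$ be an $S$-morphism with $T\in\Cov_S$ connected. Then $y$ gives a section of $T\to S$, so $T=S$. Together with the claim, this proves (1).

In the notation of Prop.~\ref{prop:formal}, it also shows that $N$ acts transitively on the fibre of $Y$, while $H$ does not. The closure $\overline H$ has the same orbits as $H$, so $\overline H\neq N$. If $\overline H$ were normal, it would be the intersection of the open subgroups $\overline HU$, where $U$ runs over the open subgroups of $G$. It would then contain the thick closure of $H$, which is $N$. This proves (2).

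Finally, choose $n\in N\setminus H$. Since $\alpha$ restricts to an isomorphism $X_0\simeq\bbP^1$, there is $h\in H$ with $\alpha_*(h)=\alpha_*(n)$. Then $nh^{-1}$ is non-trivial and is killed by both $\alpha_*$ and $f_*$. This proves (3).
\end{proof}

\begin{rmk}
The same covering $M$ gives two further examples.

The thick closure in Cor.~\ref{cor:lefschetz} cannot be replaced by the closure. Indeed, $M\times M$ is a connected covering of the quadric $\bbP^1\times\bbP^1$, and its restriction to the diagonal is disconnected.

Thm.~\ref{thm:descent} fails for the blow-up $X\to\bbP^2$ of a point, although its fibres are connected and reduced. The pullback of $M$ along the ruling $X\to\bbP^1$ is connected and has sections over the fibres which are points. It does not come from $\bbP^2$, since it does not split over the exceptional curve.
\end{rmk}

For an arbitrary covering, the Stein factorization survives as a sheaf.

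\begin{proposition}
Let $Y\to S$ be as in Thm.~\ref{thm:open}, with $S$ good. For $U$ in Berkovich's \'etale site of $S$, call two $S$-morphisms $U\to Y$ equivalent if they meet the same component of the fibre at every geometric point of $U$. Let $\pi_0(Y/S)$ be the sheaf associated with the presheaf of equivalence classes. Then the stalk of $\pi_0(Y/S)$ at $\bs$ is $\pi_0(Y_{\bs})$.
\end{proposition}

\begin{proof}
We may assume that $\bs$ is given by a completed algebraic closure of $\calH(s)$. The natural map from the stalk to $\pi_0(Y_{\bs})$ is injective by Thm.~\ref{thm:open}. Its image is stable under the Galois group of $\calH(s)$. This group permutes transitively the components of $Y_{\bs}$ lying over a given component of $Y_s$. By Lm.~\ref{lem:multisection}, applied to the smooth locus of $Y\to S$, the image meets each of these orbits. So the map is surjective.
\end{proof}

\end{document}
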